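# A Short Proof of Strong Completeness for Coalgebraic Predicate Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Litak, Pattinson, Sano and Schröder proved that a Hilbert calculus for coalgebraic predicate logic is strongly complete when each argument of each modality is either neighbourhood-like or bounded. We give a short, self-contained proof of their theorem, covering mixed modalities and signatures of any cardinality. It starts from a maximal consistent set with ordinary quantifier witnesses and constrains the coalgebra structure only on formulas that respect equality in that set. The induction in the truth lemma shows that no other formulas are needed. This removes the Abstract Henkin Principle, the modal naming and pasting conditions, and the appeal to derivability of the congruence rule. We also add a guard that the boundedness axiom needs in order to be sound.

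## 1. Introduction

Kripke frames, neighbourhood frames, multigraphs and selection function frames are all coalgebras for set functors, and their modalities are all given by predicate liftings. *Coalgebraic predicate logic* (CPL), introduced by Litak, Pattinson, Sano and Schröder [LPSS12, LPSS18] on the basis of a language of Chang [Cha73], is a first-order logic for such structures. Its only new construct is the formula
$$x\heartsuit\lceil y:\phi\rceil,$$
which applies the modality $\heartsuit$, at the state $x$, to the set of all $y$ with property $\phi$. The main theorem of [LPSS18] turns a complete set of one-step rules for the modalities into a strongly complete Hilbert calculus for CPL.

In a Henkin proof of this theorem, states are equivalence classes of witnesses, and the transition structure is specified by its behaviour on sets of states. One therefore wants formulas to define sets of classes. But the equality axioms do not reach inside comprehension terms $\lceil y:\phi\rceil$, and the rule set need not contain a congruence rule. The existing proof imports the derivability of that rule, and it builds a maximal consistent set closed under three families of infinitary inferences.

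Our observation is that one need not know in advance which formulas define sets of classes. Call those that do *extensional*. They are closed under Boolean operations and define all finite sets, which is enough to apply one-step completeness. When the truth lemma reaches a modal formula, the induction hypothesis already says that its arguments are extensional. We obtain the following.

- We prove the completeness theorem in full generality from the classical witness lemma, a truth lemma, and one application of one-step completeness per state. We import no result of coalgebraic logic and do not use Gödel's completeness theorem.
- We need one-step completeness only for sets of literals, and any infinite supply of individual variables suffices.
- We note that the boundedness axiom printed in [LPSS18] is unsound for some positive Presburger modalities, and we weaken it by a nonemptiness guard. Our model construction applies verbatim with or without the guard.

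We recall the logic in §2. In §3 we state the hypotheses and the calculus, and then give the proof, which occupies §3.3.

### 1.1. Related Work

The theorem was announced in [LPSS12] and proved in [LPSS18, §3.3] by means of Goldblatt's Abstract Henkin Principle [Gol93]. We know of no other proof of the general statement. Makowsky and Marcja [MM77] had earlier treated Chang's language. Yamamoto [Yam19] develops the model theory of CPL over monotone neighbourhood frames.

The proof in [LPSS18] adapts the named models of Schröder and Pattinson for coalgebraic hybrid logic [SP10a]. We keep two ideas from these papers: the transition structure is chosen state by state using strong one-step completeness [SP10b], and bounded arguments are reduced to finite sets of named states.

The witness lemma is due to Henkin [Hen49], in the form given by Hasenjaeger [Has53] and presented by Enderton [End72]. Keisler [Kei70] likewise uses ordinary witnesses to build weak models for a generalized quantifier. Restricting attention to extensional objects is a familiar device in type theory [Gan56]. Our contribution is to use such a restriction to dispense with the modal preparation of the maximal consistent set.

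## 2. Syntax, Semantics and Examples

Fix a set $\Sigma$ of predicate symbols and a set $\Lambda$ of modal operators, all of finite arity, and an infinite set $V$ of variables. The set $\mathcal L$ of formulas is generated by
$$\phi,\psi::= x=y\mid P(\vec x)\mid\bot\mid\phi\to\psi\mid\forall x.\phi\mid x\heartsuit\lceil y_1:\phi_1\rceil\dots\lceil y_n:\phi_n\rceil ,$$
where $P\in\Sigma$ and $\heartsuit\in\Lambda$ is $n$-ary. The remaining connectives and $\exists$ are abbreviations. The comprehension term $\lceil y:\phi\rceil$ binds $y$ in $\phi$. We write $\phi[z/x]$ for the replacement of the free occurrences of $x$ by $z$, and use this notation only when no capture occurs.

Fix also a *$\Lambda$-structure*: a functor $T:\mathsf{Set}\to\mathsf{Set}$ and, for each $n$-ary $\heartsuit$, maps
$$[\![\heartsuit]\!]_C:(\mathcal PC)^n\to\mathcal P(TC)$$
that are natural in $C$ with respect to preimages. A *model* $\mathfrak M=(C,\gamma,I)$ has a nonempty set $C$ of states, a map $\gamma:C\to TC$, and an interpretation $I$ of $\Sigma$ on $C$. For $v:V\to C$, satisfaction has the usual first-order clauses, together with
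$$\mathfrak M,v\models x\heartsuit\lceil y_1:\phi_1\rceil\dots\lceil y_n:\phi_n\rceil\iff\gamma(v(x))\in[\![\heartsuit]\!]_C\big([\![\phi_1]\!]^{y_1}_v,\dots,[\![\phi_n]\!]^{y_n}_v\big).$$
Here $[\![\phi]\!]^y_v=\{c\in C\mid\mathfrak M,v^c_y\models\phi\}$, and $v^c_y$ is $v$ changed to send $y$ to $c$.

**Neighbourhood Frames.** Take $TC=\mathcal{PP}C$, with both powersets contravariant, and $[\![\Box]\!]_C(X)=\{t\mid X\in t\}$.

**Kripke Frames.** Take $TC=\mathcal PC$ and $[\![\Diamond]\!]_C(X)=\{t\mid t\cap X\neq\emptyset\}$.

**Graded and Presburger Modalities.** Let $TC$ consist of the maps $\mu:C\to\mathbb N\cup\{\infty\}$, viewed as measures. For positive integers $m_i$, the operator $L_k(m_1,\dots,m_n)$ holds of $X_1,\dots,X_n$ at $\mu$ if $\sum_i m_i\,\mu(X_i)>k$. The graded modalities are the operators $L_k(1)$.

**Conditionals.** Let $TC$ consist of the maps $f:\mathcal PC\to\mathcal PC$, and put $[\![>]\!]_C(X,Y)=\{f\mid f(X)\cap Y\neq\emptyset\}$.

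## 3. Completeness

### 3.1. S1SC and Boundedness

Let $\kappa=|\mathcal L|$. As in the proof in [LPSS18], we take a set $\mathsf{sVar}$ of at least $\kappa$ schematic variables. We write $\mathsf{Prop}$ for the set of Boolean formulas over $\mathsf{sVar}$.

**Definition 3.1 (One-step logic).** A *modal atom* is an expression $\heartsuit(B_1,\dots,B_n)$ with $B_i\in\mathsf{Prop}$. A *rank-1 formula* is a Boolean combination of modal atoms. A valuation $\tau:\mathsf{sVar}\to\mathcal PC$ extends to $\mathsf{Prop}$ by the Boolean operations. An element $t\in TC$ *satisfies* $\heartsuit(B_1,\dots,B_n)$ under $\tau$ if $t\in[\![\heartsuit]\!]_C(\tau(B_1),\dots,\tau(B_n))$, and satisfaction extends to rank-1 formulas as usual.

- A *one-step rule* $A/Q$ consists of $A\in\mathsf{Prop}$ and a disjunctive clause $Q$ over atoms $\heartsuit(p_1,\dots,p_n)$ with $p_i\in\mathsf{sVar}$. It is *one-step sound* if, whenever $\tau(A)=C$, every $t\in TC$ satisfies $Q$ under $\tau$. We fix a set $\mathcal R$ of one-step sound rules.
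- A *$\tau$-instance* is a formula $Q\rho$, where $A/Q\in\mathcal R$, $\rho:\mathsf{sVar}\to\mathsf{Prop}$ is a substitution, and $\tau(A\rho)=C$.
- A set $\Xi$ of rank-1 formulas is *one-step consistent* for $\tau$ if some truth assignment to the modal atoms makes all members of $\Xi$ and all $\tau$-instances true. It is *one-step satisfiable* for $\tau$ if some $t\in TC$ satisfies all its members under $\tau$.

**Definition 3.2 (Boundedness).** For $k\in\mathbb N$, an operator $\heartsuit$ is *$k$-bounded* in a given argument position if, for all $C$ and all arguments,
$$[\![\heartsuit]\!]_C(\dots,X,\dots)=\bigcup_{Y\subseteq X,\ |Y|\le k}[\![\heartsuit]\!]_C(\dots,Y,\dots).$$
A *boundedness signature* $\flat$ assigns a value in $\mathbb N\cup\{\infty\}$ to each position of each operator. Positions with a finite value are called *bounded*. The signature is *adequate* if each operator is $k$-bounded in every position of finite value $k$.

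An operator is monotone in any position in which it is $k$-bounded. So for **nonempty** $X$ we have
$$[\![\heartsuit]\!]_C(\dots,X,\dots)=\bigcup_{c_1,\dots,c_k\in X}[\![\heartsuit]\!]_C(\dots,\{c_1,\dots,c_k\},\dots).\tag{1}$$

We use only the following part of strong one-step completeness (S1SC).

**Definition 3.3.** A *small literal* for $\tau$ is a formula $\heartsuit(p_1,\dots,p_n)$ or $\neg\heartsuit(p_1,\dots,p_n)$, with $p_i\in\mathsf{sVar}$, such that $\tau(p_i)$ is finite for every bounded position $i$. The rule set $\mathcal R$ is *$\flat$-S1SC on literals* if, for all $C$ and $\tau$, every one-step consistent set of small literals is one-step satisfiable.

**Remark 3.4.** The $\flat$-S1SC condition of [LPSS18, §3.1] implies this one. There, schematic variables are coloured $\mathit{fin}$ or $\infty$, and valuations give finite sets to variables of colour $\mathit{fin}$. An atom is correctly coloured if $\mathit{fin}$ appears exactly in its bounded positions. The condition demands satisfiability of the sets that are consistent with the instances of correctly coloured renamings of the rules. Such instances are among the $\tau$-instances, so the implication is immediate.

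The implication persists if that condition is imposed only on correctly coloured sets. Let $\Xi$ be a one-step consistent set of small literals. As $\mathsf{sVar}$ is infinite, we can split each $p$ into two copies $p^0,p^1$, both with value $\tau(p)$. Colour $p^1$ with $\mathit{fin}$ if $\tau(p)$ is finite, and colour all other copies $\infty$. Rewrite $\Xi$ using $p^1$ in bounded positions and $p^0$ elsewhere. The new set is correctly coloured. It is consistent, because merging the copies maps it to $\Xi$ and maps instances to $\tau$-instances. Any $t$ that satisfies it also satisfies $\Xi$.

**Example 3.5.** Let $\Xi$ be a one-step consistent set of small literals.

- For neighbourhood frames, take $\flat(\Box)=\infty$ and the rule $p\leftrightarrow q\,/\,\Box p\to\Box q$. Then $\{\tau(p)\mid\Box p\in\Xi\}$ satisfies $\Xi$.
- For Kripke frames, take $\flat(\Diamond)=1$ and the rules $p\to\bigvee_{j=1}^n q_j\,/\,\Diamond p\to\bigvee_{j=1}^n\Diamond q_j$ for $n\ge0$. Then $C\setminus\bigcup\{\tau(q)\mid\neg\Diamond q\in\Xi\}$ satisfies $\Xi$. Otherwise some finite $\tau(p)$ with $\Diamond p\in\Xi$ would be covered by finitely many of these sets $\tau(q)$, contrary to consistency.

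### 3.2. Hilbert-style Calculus

The axioms are the following formulas, each with an arbitrary, possibly empty, prefix of universal quantifiers.

- **En1.** All propositional tautologies.
- **En2.** $(\forall x.\phi)\to\phi[z/x]$.
- **En3.** $(\forall x.(\phi\to\psi))\to((\forall x.\phi)\to\forall x.\psi)$.
- **En4.** $\phi\to\forall x.\phi$, where $x$ is not free in $\phi$.
- **En5.** $x=x$.
- **En6.1.** $x=z\to(P(\vec u,x,\vec v)\to P(\vec u,z,\vec v))$, for $P\in\Sigma\cup\{=\}$.
- **En6.2.** $x=z\to(x\heartsuit\lceil y_1:\phi_1\rceil\dots\lceil y_n:\phi_n\rceil\to z\heartsuit\lceil y_1:\phi_1\rceil\dots\lceil y_n:\phi_n\rceil)$.
- **Alpha.** $(x\heartsuit\dots\lceil y:\phi\rceil\dots)\to(x\heartsuit\dots\lceil u:\phi[u/y]\rceil\dots)$, where $u$ is not free in $\phi$.
- **Onestep.** $\forall z.((\forall x.A\sigma)\to Q[\sigma,x,z])$, where $A/Q\in\mathcal R$ and $\sigma$ maps schematic variables to formulas. Here $Q[\sigma,x,z]$ arises from $Q$ by replacing each $\heartsuit(p_1,\dots,p_n)$ with $z\heartsuit\lceil x:\sigma(p_1)\rceil\dots\lceil x:\sigma(p_n)\rceil$.
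- **BdPL.** For a position of finite value $k$, and distinct variables $z_1,\dots,z_k$ not occurring in $x\heartsuit\dots\lceil y:\phi\rceil\dots$,
$$(\exists y.\phi)\to\Big(x\heartsuit\dots\lceil y:\phi\rceil\dots\ \leftrightarrow\ \exists z_1\dots z_k.\big(\textstyle\bigwedge_j\phi[z_j/y]\wedge x\heartsuit\dots\lceil y:\bigvee_j y=z_j\rceil\dots\big)\Big).$$

We write $\vdash\phi$ if $\phi$ follows from the axioms by modus ponens. A set is *consistent* if there is no finite conjunction $\psi$ of its members with $\vdash\neg\psi$.

**Remark 3.6.** This is the calculus of [LPSS18, Table 1], with freshness conditions made explicit and with the guard $\exists y.\phi$ added to BdPL. The unguarded axiom is valid if the operator fails whenever the argument in question is empty, as in the relational, graded and conditional examples.

It is not valid in general. The operator $L_0(1,1)$ is $k$-bounded in its first position for every $k\ge1$, and the sentence
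$$\exists x.\ x\,L_0(1,1)\lceil y:\bot\rceil\lceil y:\top\rceil$$
holds in a one-state model with a loop. The unguarded axiom refutes this sentence. The guard only weakens the calculus, so model existence for our version implies model existence for the printed one.

**Theorem 3.7 (Soundness).** *If $\flat$ is adequate, every derivable formula is valid.*

*Proof.* The modal clause depends only on $v(x)$ and the sets $[\![\phi_i]\!]^{y_i}_v$. Hence the usual coincidence and substitution lemmas hold, and En1–En6 and Alpha are valid. For Onestep, suppose $\mathfrak M,v\models\forall x.A\sigma$ and put $\tau(p)=[\![\sigma(p)]\!]^x_v$. Then $\tau(A)=C$, so $\gamma(v(z))$ satisfies $Q$ under $\tau$, which means $\mathfrak M,v\models Q[\sigma,x,z]$. BdPL expresses (1). Universal prefixes and modus ponens preserve validity. ∎

**Theorem 3.8 (Strong Completeness).** *Let $\flat$ be adequate, and let $\mathcal R$ be $\flat$-S1SC, or merely $\flat$-S1SC on literals. Then a set of sentences is consistent if and only if it has a model.*

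*For the calculus with unguarded BdPL, every consistent set of sentences likewise has a model, and the converse holds whenever that axiom is valid.*

### 3.3. Proof of the Completeness Theorem

Let $\Gamma\subseteq\mathcal L$ be a consistent set of sentences. Add to $V$ a set $N$ of $\kappa$ new variables, called *names*. Add one further new variable $w$, which will serve as a common comprehension variable. The enlarged language $\mathcal L^+$ has cardinality $\kappa$ and carries the same axiom schemes. The first step is the classical one and involves no modal reasoning.

**Lemma 3.9 (Witnesses).** *There is a maximal consistent set $\Delta\subseteq\mathcal L^+$ containing $\Gamma$ such that, whenever $\forall x.\phi$ binds no name,*
$$\forall x.\phi\in\Delta\iff\phi[a/x]\in\Delta\text{ for all }a\in N.\tag{2}$$

*Proof.* The set $\Gamma$ stays consistent in $\mathcal L^+$, since the finitely many new variables in a derivation can be renamed injectively to unused variables of $V$.

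The axioms are closed under prefixing $\forall x$. By En3 and induction on derivations, so are the derivable formulas. With En3 and En4 this gives:

> (Gen) If $\vdash\psi\to\chi$ and $x$ is not free in $\psi$, then $\vdash\psi\to\forall x.\chi$.

List the universal formulas of $\mathcal L^+$ as $\forall x_\alpha.\phi_\alpha$ for $\alpha<\kappa$. Recursively put
$$H_\alpha\ =\ \big(\phi_\alpha[a_\alpha/x_\alpha]\to\forall x_\alpha.\phi_\alpha\big),$$
where the name $a_\alpha$ occurs neither in $\forall x_\alpha.\phi_\alpha$ nor in an earlier $H_\beta$. This is possible because fewer than $\kappa$ names are excluded at each stage.

Suppose $H_\alpha$ is the first of these formulas whose addition to $\Gamma$ and its predecessors destroys consistency. Dropping the index, we find a consistent formula $\psi$ in which $a$ does not occur, with $\vdash\psi\to\phi[a/x]$ and $\vdash\psi\to\neg\forall x.\phi$. By (Gen), $\vdash\psi\to\forall a.\phi[a/x]$. By En2, $\vdash(\forall a.\phi[a/x])\to\phi$, and so $\vdash(\forall a.\phi[a/x])\to\forall x.\phi$ by (Gen). Thus $\vdash\neg\psi$, a contradiction.

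By Zorn's lemma, $\Gamma\cup\{H_\alpha\mid\alpha<\kappa\}$ has a maximal consistent extension $\Delta$. En2 and the formulas $H_\alpha$ give the two directions of (2). ∎

Fix such a $\Delta$. It contains all axioms, and membership in it respects the Boolean connectives. In particular, the dual of (2) holds for $\exists$. From now on we consider only formulas that bind no name, so that substituting a name never causes capture.

By En5 and En6.1, the relation $(a=b)\in\Delta$ is an equivalence on $N$. Let $C$ be the set of its classes $[a]$. By En6.1 we can define $I$ by
$$([a_1],\dots,[a_n])\in I(P)\iff P(a_1,\dots,a_n)\in\Delta.$$
We abbreviate $a\heartsuit\lceil w:\pi_1\rceil\dots\lceil w:\pi_n\rceil$ to $a\heartsuit(\pi_1,\dots,\pi_n)$.

**Definition 3.10.** A formula $\pi$ is *extensional* if there is a set $\|\pi\|\subseteq C$, necessarily unique, such that
$$\pi[a/w]\in\Delta\iff[a]\in\|\pi\|\qquad\text{for all }a\in N.$$
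A map $\gamma:C\to TC$ is *coherent* if, for all $a\in N$, all $\heartsuit\in\Lambda$ and all extensional $\pi_1,\dots,\pi_n$,
$$a\heartsuit(\pi_1,\dots,\pi_n)\in\Delta\iff\gamma([a])\in[\![\heartsuit]\!]_C(\|\pi_1\|,\dots,\|\pi_n\|).\tag{3}$$

Boolean combinations of extensional formulas are extensional, and $\|\cdot\|$ commutes with the Boolean operations. For names $b_1,\dots,b_k$, the formula $\bigvee_j w=b_j$ is extensional, with extension $\{[b_1],\dots,[b_k]\}$.

For $\phi\in\mathcal L$ and $s:V\to N$, let $\phi s$ be the result of replacing each free variable $x$ by $s(x)$, and let $[s]$ be the assignment $x\mapsto[s(x)]$. We also use the substitutions $s^u_y$ for $u\in N\cup\{w,y\}$. None of them causes capture in $\phi$.

**Lemma 3.11 (Truth Lemma).** *If $\gamma$ is coherent and $\mathfrak M=(C,\gamma,I)$, then for all $\phi\in\mathcal L$ and $s:V\to N$,*
$$\phi s\in\Delta\iff\mathfrak M,[s]\models\phi.$$

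*Proof.* We use induction on $\phi$, for all $s$ at once. The atomic cases hold by the definitions of $C$ and $I$, and the Boolean cases hold by maximal consistency. By (2), $(\forall y.\psi)s\in\Delta$ iff $\psi s^a_y\in\Delta$ for all $a\in N$. By induction, this is equivalent to $\mathfrak M,[s]\models\forall y.\psi$.

Let $\phi=x\heartsuit\lceil y_1:\phi_1\rceil\dots\lceil y_n:\phi_n\rceil$, and put $\pi_i=\phi_i s^w_{y_i}$. Since $\pi_i[a/w]=\phi_i s^a_{y_i}$, the induction hypothesis gives
$$\pi_i[a/w]\in\Delta\iff[a]\in[\![\phi_i]\!]^{y_i}_{[s]}\qquad\text{for all }a\in N.$$
This says precisely that $\pi_i$ is extensional, with $\|\pi_i\|=[\![\phi_i]\!]^{y_i}_{[s]}$.

The formula $s(x)\heartsuit(\pi_1,\dots,\pi_n)$ arises from $\phi s$ by renaming each outer comprehension variable $y_i$ to $w$. As $w$ does not occur in $\phi s$, each renaming and its inverse are instances of Alpha. Together with (3), this yields
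$$\begin{aligned}\phi s\in\Delta&\iff s(x)\heartsuit(\pi_1,\dots,\pi_n)\in\Delta\\&\iff\gamma([s(x)])\in[\![\heartsuit]\!]_C(\|\pi_1\|,\dots,\|\pi_n\|)\\&\iff\mathfrak M,[s]\models\phi.\qquad\blacksquare\end{aligned}$$

*Proof of Theorem 3.8.* By Theorem 3.7 and Remark 3.6, only a model of $\Gamma$ remains to be found. Sentences satisfy $\phi s=\phi$, so by the Truth Lemma any coherent $\gamma$ provides one. By En6.2, the left side of (3) depends only on the class of $a$. It therefore suffices to fix a name $a$ and find $t\in TC$ such that
$$a\heartsuit(\pi_1,\dots,\pi_n)\in\Delta\iff t\in[\![\heartsuit]\!]_C(\|\pi_1\|,\dots,\|\pi_n\|)\tag{4}$$
for all $\heartsuit$ and all extensional $\pi_i$. Choosing one such $t$ for each class then defines $\gamma$.

*Finite extensions.* There are at most $\kappa$ extensional formulas, so there is a surjection $\theta$ from $\mathsf{sVar}$ onto them. Regard $\theta$ as a substitution and put $\tau(p)=\|p\theta\|$. Then $\tau(B)=\|B\theta\|$ for every $B\in\mathsf{Prop}$. Define a truth assignment $e$ by
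$$e\text{ makes }\heartsuit(B_1,\dots,B_n)\text{ true}\iff a\heartsuit(B_1\theta,\dots,B_n\theta)\in\Delta.$$

We claim that $e$ makes every $\tau$-instance true. Let $A/Q\in\mathcal R$ and $\tau(A\rho)=C$, and put $\sigma(p)=\rho(p)\theta$. Then $\|A\sigma\|=C$, so $\forall w.A\sigma\in\Delta$ by (2). Take Onestep with $x=w$ and a fresh $z\in V$, and instantiate $z$ to $a$ by En2. This gives $Q[\sigma,w,a]\in\Delta$, which says that $e$ makes $Q\rho$ true.

Hence the set of all small literals true under $e$ is one-step consistent. By hypothesis, some $t\in TC$ satisfies it. Since $\theta$ is surjective, this $t$ satisfies (4) whenever $\|\pi_i\|$ is finite in every bounded position.

*Arbitrary extensions.* We prove (4) for the same $t$ by induction on the number of bounded positions $i$ with $\|\pi_i\|$ infinite. The case of no such positions has just been settled. Otherwise choose one, let $k$ be its value and $\pi$ its argument, and suppress the other arguments in the notation. Since $\|\pi\|\neq\emptyset$, the guard $\exists w.\pi$ lies in $\Delta$ and (1) applies. Thus
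$$\begin{aligned}
a\heartsuit(\pi)\in\Delta
&\iff a\heartsuit\big(\textstyle\bigvee_j w=b_j\big)\in\Delta\ \text{ for some }b_1,\dots,b_k\in N\text{ with all }\pi[b_j/w]\in\Delta\\
&\iff t\in[\![\heartsuit]\!]_C(\{c_1,\dots,c_k\})\ \text{ for some }c_1,\dots,c_k\in\|\pi\|\\
&\iff t\in[\![\heartsuit]\!]_C(\|\pi\|).
\end{aligned}$$
The first equivalence is BdPL, with fresh $z_j\in V$, followed by $k$ uses of the dual of (2). The second is the induction hypothesis together with extensionality of $\pi$. The third is (1). This proves (4), and with it the theorem. ∎

**Remark 3.12.** The following parts of the proof in [LPSS18, §3.3] are no longer needed.

- *Modal closure conditions.* That proof verifies the hypothesis of the Abstract Henkin Principle for three families of inferences: naming for quantifiers, naming for modal congruence, and pasting for bounded positions. Here $\Delta$ has only ordinary witnesses.
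- *Congruence and replacement of equals.* That proof imports derivability of the congruence rule from [SV18]. It also assigns a subset of $C$ to every formula, an assignment that commutes with negation only if equals can be replaced inside comprehension terms. We use neither principle. Both are valid, so their derivability follows from the theorem.
- *Colourings and selected witnesses.* That proof builds its one-step theory from formulas with selected tuples of witnesses and a matching colouring. We take all small literals true under one truth assignment. Bounded, unbounded and mixed operators are then handled by the same induction.
- *The supply of variables.* That proof needs at least as many individual variables as there are symbols in $\Lambda\cup\Sigma$. We need only that $V$ is infinite.

## 4. Conclusions and Further Work

Strong completeness of CPL requires no change to the classical construction of a maximal consistent set with witnesses. Each modal axiom then has one task. Alpha brings modal formulas to a common comprehension variable, and En6.2 makes the coherence condition independent of representatives. Onestep yields one-step consistency, and BdPL passes from finite arguments to arbitrary ones.

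After Lemma 3.9, the argument uses only that $\Delta$ is maximal consistent and satisfies (2). It can therefore be combined with any other construction of such a set, for instance the classical one for omitting types. We have not investigated whether the restriction to extensional formulas also shortens the completeness proofs for coalgebraic hybrid logics, where boundedness is expressed by a rule.
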